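# No P-Matrix has Order Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hershkowitz and Johnson asked in 1986 whether a real matrix all of whose powers are P-matrices must have only positive eigenvalues. The characteristic polynomials of the powers do not decide this: they allow the spectrum $1,1,1,\omega,\bar\omega$, where $\omega=e^{2\pi i/3}$. We exclude this spectrum, with arbitrary multiplicities and arbitrary Jordan structure. More generally, we show that the answer is positive, in every dimension, for matrices with at most three distinct eigenvalues. The main step is that the identity is the only P-matrix with $A^3=I$. We prove this by computing the degree of the coordinatewise median of $x$, $Ax$ and $A^2x$ in two ways. The same argument gives two sharp bounds that do not depend on the dimension. The question for arbitrary spectra remains open.

## 1 Introduction

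A real square matrix is a *P-matrix* if all of its principal minors are positive. These are the matrices for which the linear complementarity problem has exactly one solution for every right-hand side [1]. In this paper we study their non-real eigenvalues. Our results have two themes.

- **The minimal polynomial matters.** The spectra of P-matrices are characterized by the characteristic polynomial. We find a further obstruction, which depends on the minimal polynomial and does not weaken as the dimension grows.
- **The median as a tool.** The obstruction comes from a piecewise linear map that takes the median of three linear functions in each coordinate.

We now describe the problem and our results.

**Matrices with P-matrix powers.** Every real eigenvalue of a P-matrix is positive, but non-real eigenvalues can occur. Hershkowitz and Johnson [5] asked whether they can still occur when all powers are P-matrices.

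> **Question.** Suppose that $A^k$ is a P-matrix for every integer $k\ge 1$. Are all eigenvalues of $A$ positive real numbers?

The natural approach uses the polynomials $\det(I+tA^k)$. Their coefficients are sums of principal minors of $A^k$, so they must all be positive. This condition is too weak. If $A$ has spectrum $1,1,1,\omega,\bar\omega$, then $\det(I+tA^k)$ is either $(1+t)^5$ or
$$(1+t)^3(1-t+t^2)=1+2t+t^2+t^3+2t^4+t^5 .$$
The coefficients stay positive when more eigenvalues equal to $1$ are added. So for every $n\ge5$ there are matrices of order three that pass this test, and any P-matrix among them would be a counterexample.

**No P-matrix has order three.** Our first result excludes all of these candidates.

**Theorem 1.** *If $A$ is a P-matrix and $A^3=I$, then $A=I$.*

Hershkowitz [4] showed that a list $\lambda_1,\dots,\lambda_n$ is the spectrum of a P-matrix if and only if $\prod_j(1+t\lambda_j)$ has positive coefficients. Thus $1,1,1,\omega,\bar\omega$ is the spectrum of a P-matrix. By Theorem 1 it is not the spectrum of a diagonalizable one, however many ones are appended.

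**A wedge that does not grow with the dimension.** Kellogg [7] proved that the eigenvalues of an $n\times n$ P-matrix, $n\ge2$, satisfy $|\arg\lambda|<\pi-\pi/n$. Our second result shows that, for one family of minimal polynomials, his bound for $n=3$ holds in all dimensions.

**Theorem 2.** *Let $0<\theta<\pi$. There is a P-matrix, of any size, with minimal polynomial $(t-1)(t^2-2t\cos\theta+1)$ if and only if $\theta<2\pi/3$.*

**Three eigenvalues are not enough for a counterexample.** From these two theorems we obtain our answer to the Question. It makes no assumption on the size of the matrix or on its Jordan structure.

**Theorem 3.** *Suppose that $A^k$ is a P-matrix for every $k\ge1$. If $A$ has at most three distinct eigenvalues, then they are all positive.*

We also restrict the possible counterexamples whose eigenvalues all have the same modulus (Theorem 13). We do not settle the Question in general.

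**Related work.** Hershkowitz and Johnson [5] answered the Question positively for $n\le4$. For background on P-matrices and their spectra, see [6]. Degree arguments for piecewise linear maps such as $x\mapsto\min(x,Ax)$ are standard in complementarity theory [1, Chapter 6]. Counting preimages in orbits of a group action is standard in topology. Our proof connects the two through the median, which preserves the sign information given by a P-matrix and is symmetric in its three arguments.

**Paper overview.** We introduce the median map in Section 2. In Section 3 we prove Theorems 1 and 2, and derive a sharp bound on the sign-real spectral radius. In Section 4 we turn to matrices with P-matrix powers and prove Theorem 3.

## 2 The Median Map

We use P-matrices through the following characterization.

**Theorem 4** (Fiedler and Pták [2], Gale and Nikaido [3]). *A matrix $A\in\mathbb R^{n\times n}$ is a P-matrix if and only if for every $x\in\mathbb R^n\setminus\{0\}$ there is an index $i$ with $x_i(Ax)_i>0$.*

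In particular, every real eigenvalue of a P-matrix is positive.

We also need two standard properties of the Brouwer degree [8]. Let $\Phi:\mathbb R^n\to\mathbb R^n$ be continuous and positively homogeneous, with $\Phi(x)\neq0$ for $x\neq0$. Then $\Phi$ is proper and has an integer degree $\deg\Phi$.

- **(D1)** If $(1-s)x+s\Phi(x)\ne0$ for all $x\neq0$ and all $s\in[0,1]$, then $\deg\Phi=1$.
- **(D2)** Let $y\in\mathbb R^n$, and suppose that $\Phi$ agrees with a nonsingular linear map $\Phi'(x)$ near every $x\in\Phi^{-1}(y)$. Then $\Phi^{-1}(y)$ is finite and
$$\deg\Phi=\sum_{x\in\Phi^{-1}(y)}\operatorname{sgn}\det\Phi'(x).$$

**Definition 5.** The *median map* of $A\in\mathbb R^{n\times n}$ is the map $\Phi_A:\mathbb R^n\to\mathbb R^n$ given by
$$\Phi_A(x)_i=\operatorname{med}\bigl(x_i,\,(Ax)_i,\,(A^2x)_i\bigr),$$
where $\operatorname{med}(a,b,c)$ is the middle one of the three numbers.

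The median map is continuous and positively homogeneous. We first compute its degree from the P-matrix property.

**Lemma 6.** *If $A$ is a P-matrix, then $\Phi_A(x)\ne0$ for all $x\ne0$, and $\deg\Phi_A=1$.*

*Proof.* Let $x\neq0$. By Theorem 4, there is an index $i$ such that $x_i$ and $(Ax)_i$ are both positive or both negative. If two of three numbers have the same strict sign, then their median has that sign. Hence $x_i\,\Phi_A(x)_i>0$. The $i$-th coordinate of $(1-s)x+s\Phi_A(x)$ is therefore nonzero for every $s\in[0,1]$. Taking $s=1$ gives the first claim, and (D1) gives the second. ∎

We now compute the degree from the symmetry.

**Lemma 7.** *Suppose that $A^3=I$, that $A\neq I$, and that $\Phi_A(x)\ne0$ for all $x\neq0$. Then $\deg\Phi_A$ is divisible by three.*

*Proof.* Write $\Phi=\Phi_A$. Replacing $x$ by $Ax$ permutes the vectors $x,Ax,A^2x$ cyclically, so
$$\Phi(Ax)=\Phi(x)\qquad\text{for all }x. \tag{1}$$
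Also $\det A=1$, since $\det A$ is a real cube root of $1$.

We first choose a point $y$ to which (D2) applies. Consider the linear forms
$$x\mapsto (A^jx)_i-(A^lx)_i,\qquad 1\le i\le n,\quad 0\le j<l\le2 .$$
Let $Z$ be the union of the kernels of those forms that are not identically zero. At least one form is nonzero because $A\ne I$. All of the forms vanish at a fixed point of $A$, so every fixed point of $A$ lies in $Z$.

Let $\mathcal L$ be the finite set of matrices whose $i$-th row is, for each $i$, the $i$-th row of $I$, $A$ or $A^2$. For every $x$ there is an $L\in\mathcal L$ with $\Phi(x)=Lx$. If $x\notin Z$, then all of the above forms have constant sign near $x$, so $\Phi$ agrees with a single $L\in\mathcal L$ on a neighborhood of $x$.

Choose $y$ outside of all the sets $L(Z)$ with $L\in\mathcal L$, and outside of the ranges of all singular $L\in\mathcal L$. This is possible because these sets lie in a finite union of proper subspaces. Then no $x\in\Phi^{-1}(y)$ lies in $Z$, and near each such $x$ the map $\Phi$ is linear and nonsingular. So (D2) applies.

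By (1), the matrix $A$ permutes $\Phi^{-1}(y)$. This set contains no fixed point of $A$, so every orbit has exactly three elements. Differentiating (1) at $x\in\Phi^{-1}(y)$ gives $\Phi'(Ax)\,A=\Phi'(x)$, and hence $\det\Phi'(Ax)=\det\Phi'(x)$. Each orbit therefore contributes $3$ or $-3$ to the sum in (D2). ∎

## 3 P-Matrices with a Single Angle of Rotation

### 3.1 Order three

*Proof of Theorem 1.* Suppose that $A\neq I$ is a P-matrix with $A^3=I$. By Lemma 6, the map $\Phi_A$ vanishes only at the origin and has degree $1$. By Lemma 7, its degree is divisible by three. This is a contradiction. ∎

The theorem needs the minors to be strictly positive. Let $C$ be the $3\times3$ cyclic permutation matrix, given by $(Cx)_i=x_{i-1}$ with indices modulo three. It has order three, and all of its principal minors are nonnegative. It will be the extremal example for both bounds in this section.

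**Observation 8.** *For every $x\in\mathbb R^3\setminus\{0\}$ there is an index $i$ such that $x_i(Cx)_i\ge0$ and the numbers $x_i,(Cx)_i$ are not both zero.*

*Proof.* Any two of the three indices are cyclically adjacent. If $x$ has a zero entry, pair it with a nonzero entry. Otherwise two entries have the same sign. ∎

### 3.2 Other angles

To reduce larger angles to $2\pi/3$ we use a fractional linear transformation. For $0\le s<1$, and whenever the inverse exists, let
$$A_s=(A+sI)(I+sA)^{-1}.$$
If $A$ is diagonalizable over $\mathbb C$, then so is $A_s$, and each eigenvalue $\lambda$ is replaced by $(\lambda+s)/(1+s\lambda)$. The eigenvalue $1$ is fixed. For $0<\theta<\pi$ we have
$$\frac{e^{i\theta}+s}{1+se^{i\theta}}
=\frac{(1+s)\cos\frac\theta2+i(1-s)\sin\frac\theta2}{(1+s)\cos\frac\theta2-i(1-s)\sin\frac\theta2}
=e^{i\theta_s},\qquad \tan\frac{\theta_s}{2}=\frac{1-s}{1+s}\tan\frac\theta2 . \tag{2}$$
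As $s$ runs through $[0,1)$, the angle $\theta_s$ decreases continuously through all of $(0,\theta]$.

**Lemma 9.** *If $A$ is a P-matrix, then $A_s$ is a P-matrix for $0\le s<1$. Moreover, $C_s$ is a P-matrix for $0<s<1$.*

*Proof.* Let $B$ be $A$ or $C$. Since $B$ has no negative eigenvalue, $I+sB$ is invertible. So every $y\neq0$ can be written as $y=(I+sB)x$ with $x\neq0$, and then $B_sy=(B+sI)x$. Writing $a=x_i$ and $b=(Bx)_i$, we get
$$y_i(B_sy)_i=(a+sb)(b+sa)=(1+s^2)ab+s(a^2+b^2).$$
For $B=A$, Theorem 4 gives an index with $ab>0$. For $B=C$, Observation 8 gives an index with $ab\geq0$ and $a^2+b^2>0$, and here $s>0$. In both cases the right-hand side is positive, so $B_s$ is a P-matrix by Theorem 4. ∎

*Proof of Theorem 2.* A matrix has the stated minimal polynomial exactly when it is diagonalizable over $\mathbb C$ and its distinct eigenvalues are $1$ and $e^{\pm i\theta}$.

Let $\theta\ge2\pi/3$, and suppose that $A$ is such a P-matrix. By (2) we can choose $s\in[0,1)$ with $\theta_s=2\pi/3$. Then $A_s$ is diagonalizable with distinct eigenvalues $1,\omega,\bar\omega$, so it has order three. It is a P-matrix by Lemma 9, which contradicts Theorem 1.

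Now let $\theta<2\pi/3$. The eigenvalues of $C$ are $1,\omega,\bar\omega$. By (2) there is an $s\in(0,1)$ for which the eigenvalues of $C_s$ are $1$ and $e^{\pm i\theta}$. This matrix is a P-matrix by Lemma 9. ∎

### 3.3 The sign-real spectral radius

The *sign-real spectral radius* $\rho_0(K)$ was introduced by Rump [9]. It is the largest absolute value of a real eigenvalue of $DK$, over all diagonal matrices $D$ with entries $\pm1$. Rump showed that it is also the largest $c$ for which some $x\ne0$ satisfies $|Kx|\ge c\,|x|$ in every coordinate. Theorem 1 gives a lower bound on $\rho_0$ for a class of matrices that have no nonzero real eigenvalue.

**Corollary 10.** *Let $K\neq0$ be a real matrix with $K^3=-K$. Then $\rho_0(K)\ge1/\sqrt3$. The constant is best possible.*

*Proof.* The matrix $K$ is diagonalizable over $\mathbb C$. Its eigenvalues lie in $\{0,i,-i\}$, and $\pm i$ occur. Hence
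$$A=(I+\sqrt3K)(I-\sqrt3K)^{-1}$$
has order three. By Theorems 1 and 4, some $y\neq0$ satisfies $y_j(Ay)_j\le0$ for all $j$. Write $y=(I-\sqrt3K)x$. Then $x\neq0$ and
$$y_j(Ay)_j=x_j^2-3(Kx)_j^2 , \tag{3}$$
so $|Kx|\ge|x|/\sqrt3$.

For sharpness, take $K=(C-C^{-1})/\sqrt3$. Evaluating on the eigenvectors of $C$ shows that $K^3=-K$ and $A=C$. Suppose that $x\neq0$ and $|Kx|\ge c|x|$ with $c>1/\sqrt3$, and let $y=(I-\sqrt3K)x\neq0$. By (3), for every $j$ either $y_j(Cy)_j<0$ or $x_j=(Kx)_j=0$. In the second case $y_j=(Cy)_j=0$. This contradicts Observation 8. ∎

## 4 Matrices with P-Matrix Powers

The results of Section 3 concern diagonalizable matrices, and by Hershkowitz's theorem a single P-matrix can escape them by having Jordan blocks. We now show that Jordan blocks do not help when all powers are P-matrices and all eigenvalues have the same modulus.

Throughout, $e_j(B)$ denotes the sum of the $j\times j$ principal minors of $B$. It equals the $j$-th elementary symmetric function of the eigenvalues of $B$.

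### 4.1 Removing the Jordan blocks

We use the following well-known fact about exponential polynomials.

**Lemma 11.** *Let $\mu_1,\dots,\mu_r$ be distinct complex numbers of modulus $1$, and let $p_1,\dots,p_r$ be polynomials. If $f(k)=\sum_l p_l(k)\mu_l^k$ is bounded for $k=1,2,\dots$, then every $p_l$ is constant.*

*Proof.* Suppose that the largest degree is $d\geq1$, and let $c_l$ be the coefficient of $k^d$ in $p_l$. Since $f(k)/k^d\to0$, we have $g(k)=\sum_lc_l\mu_l^k\to0$. But the $\mu_l$ are distinct, so $\frac1N\sum_{k=1}^N|g(k)|^2$ converges to $\sum_l|c_l|^2>0$. This is a contradiction. ∎

Recall that every invertible real matrix has a decomposition $A=SU$ into commuting real matrices, where $S$ is diagonalizable over $\mathbb C$ and $U$ is unipotent. The matrices $A$ and $S$ have the same eigenvalues.

**Lemma 12.** *Suppose that $A^k$ is a P-matrix for every $k\geq1$, and that all eigenvalues of $A$ have modulus $1$. Let $A=SU$ as above. Then $S^k$ is a P-matrix for every $k\geq1$, and $S$ has finite odd order.*

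*Proof.* Fix a nonempty index set $J$. Since $U$ is unipotent, the entries of $U^t$ are polynomials in the integer $t\ge0$. The entries of $S^k$ are linear combinations of $k$-th powers of eigenvalues. Therefore the principal minor of $S^kU^t$ on $J$ has the form
$$F(k,t)=\sum_l p_l(t)\,\mu_l^k ,$$
where the $p_l$ are polynomials and the $\mu_l$ are distinct and of modulus $1$.

The number $F(k,k)$ is a principal minor of $A^k$. All such minors are positive, so
$$0<F(k,k)\le e_{|J|}(A^k)\le\binom n{|J|}.$$
By Lemma 11 every $p_l$ is constant, and thus $F(k,0)=F(k,k)>0$. Since $J$ was arbitrary, $S^k$ is a P-matrix.

Next, suppose that some eigenvalue $\lambda$ is not a root of unity of odd order. Then either $\lambda$ has even order or its powers are dense in the unit circle. In both cases $\lambda^k\to-1$ along some sequence of exponents. The powers of $S$ are bounded, so along a subsequence they converge to a matrix $L$, and $-1$ is an eigenvalue of $L$. All principal minors of $L$ are nonnegative, which gives the contradiction
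$$0=\det(I+L)=1+\sum_{j=1}^ne_j(L)\ge1 .$$
Hence all eigenvalues are roots of unity of odd order. As $S$ is diagonalizable, it has finite odd order. ∎

### 4.2 Eigenvalues of equal modulus

**Theorem 13.** *Suppose that $A^k$ is a P-matrix for every $k\ge1$, and that all eigenvalues of $A$ have the same modulus $r$. Then the following hold.*

1. *Every eigenvalue of $A/r$ is a root of unity whose order is coprime to $6$.*
2. *For every $k\geq1$, the matrix $A^k$ has either no non-real eigenvalue or at least four distinct ones.*

*Proof.* Positive multiples of P-matrices are P-matrices, so we may assume that $r=1$. Let $S$ be as in Lemma 12, and let $m$ be its order, which is odd. If $3$ divided $m$, then $S^{m/3}$ would be a P-matrix of order three, contradicting Theorem 1. This proves the first claim.

For the second claim, suppose that the only non-real eigenvalues of $A^k$, and hence of $S^k$, are $\lambda$ and $\bar\lambda$. Then $\lambda$ is a primitive $q$-th root of unity for some odd $q\ge3$, and every other eigenvalue of $S^k$ equals $1$. Choose $l\geq1$ with $\lambda^l=e^{i\theta}$, where
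$$\theta=\frac{2\pi}{q}\cdot\frac{q-1}2=\pi-\frac\pi q\ \ge\ \frac{2\pi}3 .$$
Let $B$ be the direct sum of $S^{kl}$ and the $1\times1$ identity matrix. Then $B$ is a diagonalizable P-matrix whose distinct eigenvalues are $1$ and $e^{\pm i\theta}$. This contradicts Theorem 2. ∎

### 4.3 At most three distinct eigenvalues

*Proof of Theorem 3.* The real eigenvalues of $A$ are positive, so suppose that $A$ has a non-real eigenvalue $\lambda$. After scaling, we may assume that $|\lambda|=1$. Let $b\geq1$ be the algebraic multiplicity of $\lambda$, and hence of $\bar\lambda$. There is at most one further eigenvalue $\mu$. If it exists, it is real and therefore positive, and we denote its algebraic multiplicity by $a$.

There are infinitely many $k$ with
$$\lambda^k+\bar\lambda^k\le-1 . \tag{4}$$
Indeed, if $\lambda$ is not a root of unity, its powers are dense in the unit circle. If it is a primitive $q$-th root of unity, then $q\ge3$, and its powers take the value $e^{2\pi i\lfloor q/2\rfloor/q}$ infinitely often. The argument of this number lies in $[2\pi/3,\pi]$.

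We distinguish three cases.

1. *There is no further eigenvalue, or $\mu<1$.* Then $e_1(A^k)=b(\lambda^k+\bar\lambda^k)+o(1)$. By (4) this is negative for some $k$, which is impossible for a P-matrix.

2. *We have $\mu>1$.* We sort the terms of $e_{a+1}(A^k)$ by the number of factors $\mu^k$ that they contain. This gives
$$e_{a+1}(A^k)=\mu^{ak}\Bigl(b(\lambda^k+\bar\lambda^k)+O(\mu^{-k})\Bigr).$$
By (4) this is negative for some $k$, which is again impossible.

3. *We have $\mu=1$.* Then all eigenvalues have the same modulus, and exactly two distinct ones are non-real. This contradicts Theorem 13.

All three cases lead to a contradiction, so all eigenvalues of $A$ are positive. ∎

## 5 Open Questions

**Higher orders.** Is there a matrix of prime order $p\ge5$ all of whose powers are P-matrices? By Lemma 12 and Theorem 1, this is equivalent to the existence of a counterexample to the Question whose eigenvalues all have the same modulus. The median of $x,Ax,\dots,A^{p-1}x$ is still invariant under $A$. However, two entries of equal sign no longer determine its sign, so the proof of Lemma 6 does not carry over.

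**Several moduli.** Can a matrix with P-matrix powers have the eigenvalues $1,\omega,\bar\omega$ together with positive eigenvalues other than $1$? The additional eigenvalues destroy the symmetry (1).

**Kellogg's wedge and the minimal polynomial.** Does the bound $|\arg\lambda|<\pi-\pi/d$ hold for every P-matrix whose minimal polynomial has degree $d\ge2$? Theorem 2 confirms it when $d=3$ and the eigenvalues have equal modulus.
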